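# Sharp thresholds and convergence rates for the price of anarchy in atomic congestion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weighted atomic congestion games on a fixed network with polynomial cost functions and growing total demand $T$. For every network we determine how fast the maximum individual demand $d_{\max}$ may grow if the price of anarchy (PoA) is to converge to $1$. Either no restriction is needed, or the exact condition is $d_{\max}=o(T^\theta)$ for an explicit combinatorial exponent $\theta$. This threshold is the same for pure, mixed and coarse correlated equilibria, but their convergence rates differ. For cost functions of the same degree $\beta$, the PoA is $1+O(T^{-2}+(d_{\max}/T)^{1+1/\beta})$ for pure equilibria and $1+O(T^{-2}+d_{\max}/T)$ for the other two. These bounds are optimal and replace the exponents $1/2$ and $1/6$ of Wu, Möhring, Ren and Xu. We also obtain the optimal rates for arbitrary degrees and arbitrary demand growth, a problem that these authors left open.

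**Keywords:** atomic congestion games, pure and mixed Nash equilibria, price of anarchy, convergence rates

## 1 Introduction

The price of anarchy [11] compares the total cost of the worst equilibrium of a game with the optimum. Its worst-case value over all congestion games with polynomial costs is known [1, 16], but this says little about a fixed network under heavy load. In non-atomic games, whose users are infinitesimal, the PoA tends to $1$ as the total demand $T$ grows [4, 18].

In an atomic game, every agent sends an unsplittable demand along one path, so the maximum individual demand $d_{\max}$ also matters. Wu, Möhring, Ren and Xu [19, Theorems 3.1–3.3] proved the following.

- For polynomials of the same degree, the PoA is $1+O(1/T+(d_{\max}/T)^{1/2})$ for pure equilibria and $1+O(1/T+(d_{\max}/T)^{1/6})$ for mixed equilibria. The latter bound also holds for the realized cost, with failure probability $O((d_{\max}/T)^{1/3})$.
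- For arbitrary polynomials of maximum degree $\beta$ and *bounded* $d_{\max}$, the PoA of mixed equilibria tends to $1$. If every origin-destination (O/D) pair also carries a fixed share of the demand or more, the PoA of pure equilibria is $1+O(T^{-1/(2\beta)})$.

They asked for rates without the condition on the shares. They also showed that $d_{\max}=o(T)$ does not suffice for convergence in general, which leaves open how large the agents may be.

### 1.1 Our contribution

We answer both questions.

**The threshold of every network.** Each O/D pair has a *level*, the least degree at which it can be routed. We call the pair *contested* if it has a real choice among arcs of that degree (Definition 2.1). Let $\alpha$ be the least level and $\sigma$ the highest level of a contested pair. Theorem 3.3 shows that the worst-case PoA of the network tends to $1$ if and only if
$$d_{\max}=o\big(T^{(\alpha+1)/(\sigma+1)}\big).$$
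If no pair is contested, it tends to $1$ for agents of any size.

**Optimal rates.** Theorem 3.1 gives the bounds stated in the abstract for polynomials of the same degree, and an exponential tail for the realized cost. Theorem 3.2 treats arbitrary degrees, with no condition on the demands. For pure equilibria, the dependence on $d_{\max}$ then has up to four regimes, one of which is an intermediate plateau. Theorem 3.4 shows that the rates are attained for all possible values of the network parameters.

Our constants depend on the network and its cost functions, and we do not make them explicit.

### 1.2 Related work

**Worst-case bounds.** Pure equilibria exist when all agents have the same demand [14], and mixed equilibria always exist [12]. Exact worst-case bounds for weighted games are due to Aland et al. [1]. Our passage to coarse correlated equilibria follows the idea of Roughgarden's smoothness arguments [15]. Equilibria in which agents block each other's direct routes, as in our examples, are familiar from [2].

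**Convergence.** Colini-Baldeschi et al. [4] proved convergence and power-law rates for non-atomic games with fixed demand shares. Wu, Möhring, Chen and Xu [18] proved convergence for arbitrary demand growth. Levels and tight paths come from these papers and from [19]. Feldman et al. [7] showed that the non-atomic worst-case bounds hold asymptotically for many small agents. The convergence of atomic equilibria to those of a fixed non-atomic limit game is studied in [5, 10].

**Technique.** The rates in [19] come from viewing atomic equilibria as approximate non-atomic equilibria and applying the square-root estimates of [17]. Such square roots are unavoidable for general approximate equilibria [3]. We instead compare an equilibrium with a nearly optimal flow and split their difference into Rockafellar's elementary vectors [13]. Decompositions of this kind are a standard tool for proximity results in optimization [6, 8].

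### 1.3 Outline of the paper

Section 2 introduces the model. Section 3 presents the results, first for a common degree and then for arbitrary degrees. Section 4 is a summary. The proofs are in the Appendix.

## 2 Model and Preliminaries

### 2.1 Games, flows and equilibria

A *network* consists of a finite arc set $A$, a finite set $\mathcal K$ of O/D pairs, disjoint non-empty path sets $\mathcal P_k$ for $k\in\mathcal K$, and cost functions $\tau_a$. We put $\mathcal P=\bigcup_k\mathcal P_k$. Our general results use only that paths are non-empty subsets of $A$, so they hold for arbitrary congestion games.

Each $\tau_a$ is a polynomial that is non-decreasing on $[0,\infty)$ and positive on $(0,\infty)$. It has degree $\beta_a$ and leading coefficient $\eta_a>0$. Its other coefficients may be negative. We assume $\beta:=\max_a\beta_a\ge1$.

A *game* $\Gamma$ on the network has finitely many agents $i$, each with an O/D pair and a demand $w_i>0$. The demand $d_k$ of pair $k$ is the sum of the demands of its agents. Unlike [19], we allow $d_k=0$. We put $T=\sum_kd_k$ and $d_{\max}=\max_iw_i$, and always assume $T\ge1$.

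A *flow* $f=(f_p)_{p\in\mathcal P}\ge0$ satisfies $\sum_{p\in\mathcal P_k}f_p=d_k$ for all $k$. Its arc loads, path costs and total cost are
$$f_a=\sum_{p\ni a}f_p,\qquad \tau_p(f)=\sum_{a\in p}\tau_a(f_a),\qquad C(f)=\sum_af_a\tau_a(f_a).$$
A flow is *atomic* if it arises from a choice of one path $p_i$ for each agent $i$, who then pays $w_i\tau_{p_i}(f)$. The minimum costs of flows and of atomic flows are $C^*_{nat}\le C^*_{at}$.

In an *atomic Nash equilibrium* (NE), no agent gains by changing paths. A *coarse correlated equilibrium* (CCE) is a distribution on path choices under which no agent gains in expectation by committing to a fixed path. A *mixed NE* is a CCE with independent choices. A *Wardrop flow* is a flow that uses only cheapest paths. Cutting its path flows into agents in any way gives an atomic NE.

### 2.2 The price of anarchy

For a random flow $X$, the *random PoA* is $\rho(X)=C(X)/C^*_{at}$. The suprema of $\mathbb E\rho(X)$ over atomic NE (if they exist), mixed NE and CCE are
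$$\rho_{at}(\Gamma)\le\rho_{mix}(\Gamma)\le\rho_{cc}(\Gamma).$$
For a fixed network, let $R_{at}(T,D)$ be the supremum of $\rho_{at}(\Gamma)-1$ over all games with total demand at least $T$ and $d_{\max}\le D$ that have an atomic NE. Define $R_{mix}$ and $R_{cc}$ likewise, without the last condition.

The constants $c,K>0$, and those hidden in $\lesssim,\gtrsim,\asymp$ and $O(\cdot)$, depend only on the network. The constant $K_\varepsilon$ may also depend on $\varepsilon$. All of them may change from line to line.

### 2.3 Levels and scales

**Definition 2.1.** The *level* of pair $k$ is $\lambda_k=\min_{p\in\mathcal P_k}\max_{a\in p}\beta_a$. A path $p\in\mathcal P_k$ is *tight* if it attains this minimum, and its *trace* is then $\{a\in p:\beta_a=\lambda_k\}$. The pair is *contested* if $\lambda_k\ge1$ and none of its traces is contained in all of its traces.

We put
$$\alpha=\min_k\lambda_k,\quad \lambda=\max_k\lambda_k,\quad b=\min\{\beta,\lambda+1\},\quad \sigma=\max\{\lambda_k:k\text{ contested}\},\quad \theta=\frac{\alpha+1}{\sigma+1}.$$
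Then $\alpha\le\sigma\le\lambda\le b$. If no pair is contested, $\sigma$ and $\theta$ are undefined. For a game and an integer $q\ge0$, let
$$M=1+\sum_kd_k^{\lambda_k+1},\qquad s_q=M^{1/(q+1)},\qquad \ell_q=s_q^q=M/s_q .$$
An arc of degree $q$ has total cost of order $M$ when its load is $s_q$, and its unit cost is then of order $\ell_q$. Note that $s_q$ decreases in $q$, that $\ell_q$ increases in $q$, and that $d_k\le s_{\lambda_k}$.

**Lemma 2.1.** *We have $T^{\alpha+1}\lesssim M\asymp C^*_{nat}\asymp C^*_{at}$. If $X$ is a Wardrop flow or the random flow of a CCE, then $\mathbb EC(X)\lesssim M$ and $\mathbb EX_a^{\beta_a+1}\lesssim M$ for all $a$.*

## 3 Thresholds and convergence rates of the PoAs

### 3.1 Polynomial cost functions of the same degree

**Theorem 3.1.** *Suppose that all arcs have degree $\beta$. Then the following hold for every game $\Gamma$.*

*a) If $\Gamma$ has an atomic NE, then $\rho_{at}(\Gamma)-1\lesssim T^{-2}+(d_{\max}/T)^{1+1/\beta}$.*

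*b) $\rho_{mix}(\Gamma)-1\le\rho_{cc}(\Gamma)-1\lesssim T^{-2}+d_{\max}/T$.*

*c) For the random flow $X$ of any mixed NE and any $t\ge1$,*
$$\mathbb P\big[\rho(X)>1+K(T^{-2}+t\,d_{\max}/T)\big]\le e^{-t}.$$

On two identical parallel arcs, the loads of an atomic NE differ by at most $d_{\max}$. This suggests the exponent $2$ in a). The next example shows that $1+1/\beta$ is the correct exponent, even for one O/D pair and equal demands.

**Example 3.1.** Consider the pair $(o,t)$ in the graph with *outer* arcs $ov_1,ov_2,v_1t,v_2t$ and *cross* arcs $v_1v_2,v_2v_1$. All arcs have cost $x^q$, where $q\ge1$. There are two straight paths and two crossing paths, and they use four different pairs of outer arcs.

Take $2n$ agents of demand $w=d/n$, and let $j=\lfloor n^{1-1/q}\rfloor$. Put $j$ agents on each crossing path and $n-j$ on each straight path. Every outer arc then has load $d$. A deviating agent enters a new outer arc, and so pays per unit at least
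$$d^q+(d+w)^q\ge2d^q+wd^{q-1}\ge2d^q+(jw)^q.$$
This is therefore an atomic NE. Its cost exceeds the cost $4d^{q+1}$ of straight routing by
$$2(jw)^{q+1}\gtrsim d^{q+1}n^{-1-1/q}.$$

Parts a) and b) are proved together with Theorem 3.2 in Appendix A.3. Part c) is proved in Appendix A.4.

### 3.2 Polynomial cost functions of arbitrary degrees

For an agent $i$ of a contested pair $k$, define its *relative size* $u_i=w_i/s_{\lambda_k}\le1$. Put
$$u=\max_iu_i,\qquad H=\sum_iu_i^2\le|\mathcal K|\,u,$$
where $i$ ranges over the agents of contested pairs only. If there are none, $u=H=0$ and terms involving $\sigma$ are omitted.

**Theorem 3.2.** *The following hold for every game $\Gamma$.*

*a) If $\Gamma$ has an atomic NE, then*
$$\rho_{at}(\Gamma)-1\lesssim M^{-1/b^2}+\min\{u,\Psi\}+u^{1+1/\sigma},\qquad\text{where }\Psi=\min\Big\{M^{-\frac1{\sigma(\sigma+1)}},\frac{T^\sigma}M\Big\}.$$

*b) $\rho_{mix}(\Gamma)-1\le\rho_{cc}(\Gamma)-1\lesssim M^{-1/b^2}+H$.*

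By Markov's inequality, the random PoA of any CCE exceeds $1+t(M^{-1/b^2}+H)$ with probability $O(1/t)$.

Suppose, as in [19, Theorem 3.3c], that $d_k\ge\xi T$ for all $k$ and a fixed $\xi>0$. Then $M\gtrsim T^{\lambda+1}$ and $u\lesssim d_{\max}/T$, with constants depending on $\xi$. Since $b\le\lambda+1$ and $b\le\beta$, we obtain
$$\rho_{cc}(\Gamma)=1+O(T^{-1/\beta}+d_{\max}/T).$$
This doubles the exponent of [19] and covers mixed equilibria. It is optimal by Example 3.3b below.

To state the rates for arbitrary demands, put
$$\varphi=T^{-(\alpha+1)/b^2},\qquad \delta=\min\Big\{1,\frac D{T^\theta}\Big\},\qquad
\psi=\begin{cases}T^{-(\alpha+1)/(\sigma(\sigma+1))}&\text{if }\alpha<\sigma,\\ T^{-1}&\text{if }\alpha=\sigma.\end{cases}$$

**Theorem 3.3.** *Consider an arbitrary network.*

*a) If no pair is contested, then $R_{cc}(T,D)\lesssim\varphi$ uniformly in $D$.*

*b) Otherwise there is a $T_0$ such that, for all $T\ge T_0$ and $D>0$,*
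$$\delta^2\lesssim R_{at}(T,D)\lesssim\varphi+\min\{\delta,\psi\}+\delta^{1+1/\sigma},$$
$$\delta\lesssim R_{mix}(T,D)\le R_{cc}(T,D)\lesssim\varphi+\delta .$$
*In particular, for $D=D(T)$, each of $R_{at}$, $R_{mix}$ and $R_{cc}$ tends to $0$ as $T\to\infty$ if and only if $D=o(T^\theta)$.*

Thus $R_{mix}\asymp\delta$ in *every* network with a contested pair, as soon as $\delta\ge\varphi$. The condition $d_{\max}=o(T)$ guarantees convergence exactly when no contested pair has a level above $\alpha$. The counterexample in [19, Example 3.3] has $\alpha=1$, $\sigma=3$ and $d_{\max}\asymp T^{1/2}$, and so lies exactly at the threshold.

The remaining terms of the upper bounds arise in the next two examples.

**Example 3.2.** In Example 3.1, change the cost of the cross arcs to $x^{q-1}/2$, and put $n$ agents on each crossing path. We may add the single-path pairs $(v_1,v_2)$ and $(v_2,v_1)$ to raise the load of both cross arcs from $d$ to any $\bar d\ge d$. As before, this is an atomic NE if $\bar d^{\,q-1}\le2wd^{q-1}$. Straight routing saves
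$$\bar d^{\,q}-(\bar d-d)^q\ge d\,\bar d^{\,q-1}.$$

**Example 3.3.** The following losses on two parallel arcs already occur for infinitesimal users; compare [4]. They occur for every $D>0$, since we can cut both the moved part and the rest of the Wardrop flow into small agents.

a) For the costs $x^\beta$ and $(x+1)^\beta$, the flow $(T+1,T)$ is a Wardrop flow. Moving an amount $\varepsilon$ to the second arc saves $\varepsilon\beta(T+1)^{\beta-1}-O(\varepsilon^2T^{\beta-1})$. For a small fixed $\varepsilon$, the relative loss is $\gtrsim T^{-2}$.

b) For the costs $x^{b-1}$ and $x^b$, take $x_1\ge1$ and $x_2=x_1^{1-1/b}$. Then $(x_1,x_2)$ is a Wardrop flow of cost $\asymp x_1^b$. Moving $\varepsilon x_2$ to the first arc saves at least
$$x_2^{b+1}\big(1-(1-\varepsilon)^{b+1}-b\varepsilon(1+\varepsilon)^{b-1}\big)=x_2^{b+1}\big(\varepsilon-O(\varepsilon^2)\big).$$
So the loss is $\gtrsim(x_1^b)^{1-1/b^2}$.

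**Theorem 3.4.** *a) For each $\beta\ge1$ there is a network with all arcs of degree $\beta$ such that, for large $T$ and all $D>0$,*
$$R_{at}\asymp T^{-2}+\delta^{1+1/\beta},\qquad R_{mix}\asymp R_{cc}\asymp T^{-2}+\delta .$$

*b) For all integers $0\le\alpha\le\sigma\le b$ with $\sigma\ge1$ there is a network with these parameters such that, for large $T$ and all $D\ge1$,*
$$R_{at}\asymp\varphi+\min\{\delta,\psi\}+\delta^{1+1/\sigma},\qquad R_{mix}\asymp R_{cc}\asymp\varphi+\delta .$$

Among networks of maximum degree $\beta$, the worst case is $\alpha=0$ and $\sigma=b=\beta$, with threshold $T^{1/(\beta+1)}$. For $\beta\ge2$, the optimal rate for pure equilibria is then as follows.

| Range of $\delta$ | Order of $R_{at}$ |
|---|---|
| $\delta\le T^{-1/\beta^2}$ | $T^{-1/\beta^2}$ |
| $T^{-1/\beta^2}\le\delta\le T^{-1/(\beta(\beta+1))}$ | $\delta$ |
| $T^{-1/(\beta(\beta+1))}\le\delta\le T^{-1/(\beta+1)^2}$ | $T^{-1/(\beta(\beta+1))}$ |
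| $\delta\ge T^{-1/(\beta+1)^2}$ | $\delta^{1+1/\beta}$ |

For bounded $d_{\max}$, the setting of the question in [19], the optimal rate for all three PoAs is $T^{-1/2}$ if $\beta=1$ and $T^{-1/\beta^2}$ if $\beta\ge2$.

## 4 Summary

For every network with polynomial costs, one combinatorial exponent decides how large the agents may be if selfish routing is to become efficient in heavy traffic. The exponent is common to pure, mixed and coarse correlated equilibria. We have also found the optimal convergence rates for each value of the network parameters.

We have not determined the exact rate of each individual network. For mixed equilibria this remains open when $\delta<\varphi$. For pure equilibria, the rate lies between the two bounds of Theorem 3.3b, and each bound is attained by some networks.

## A Detailed Proofs

We write $\chi_a(x)=x\tau_a(x)$. Throughout, we use $\tau_a(x)\lesssim(1+x)^{\beta_a}$ and $x^{\beta_a+1}\lesssim1+\chi_a(x)$. We also use Young's inequality
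$$xx'\le\varepsilon x^{r+1}+K_\varepsilon (x')^{1+1/r}\qquad(x,x'\ge0,\ 1\le r\le\beta).$$

### A.1 Proof of Lemma 2.1

Since $d_k^{\alpha+1}\le M$ for all $k$, we have $T^{\alpha+1}\lesssim M$.

Let $d_k\ge1/|\mathcal K|$, which holds for at least one $k$. In any flow, some path of $k$ carries at least $d_k/|\mathcal P|$, and this path has an arc of degree at least $\lambda_k$. Hence $C^*_{nat}\gtrsim d_k^{\lambda_k+1}$. The other pairs contribute $O(1)$ to $M$, so $C^*_{nat}\gtrsim M$.

Now fix a tight path $p_k$ for each $k$. For $a\in p_k$ we have $d_k\le s_{\beta_a}$. The equilibrium condition gives
$$\mathbb EC(X)\le\sum_kd_k\sum_{a\in p_k}\mathbb E\tau_a(X_a+d_k)\lesssim\sum_as_{\beta_a}\mathbb E(s_{\beta_a}+X_a)^{\beta_a}\le\varepsilon\sum_a\mathbb EX_a^{\beta_a+1}+K_\varepsilon M.$$
Since $\sum_aX_a^{\beta_a+1}\lesssim1+C(X)$, a small $\varepsilon$ gives both bounds on $X$. A mixed NE exists, so $C^*_{at}\lesssim M$ as well. $\square$

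### A.2 A gap function

We treat two settings at once.

- In the *general setting* of Theorem 3.2, put $F=M^{1-1/b^2}$.
- In the *same-degree setting* of Theorem 3.1, put $F=M^{1-2/(\beta+1)}$ and treat every pair as contested. Here $\sigma=b=\beta$.

In both settings, $F\ge M^{(b-1)/(b+1)}\ge1$.

**Core paths.** If $k$ is contested or $\lambda_k=0$, its *core* paths are its tight paths. Otherwise $k$ has a least trace, and its core paths are the tight paths with that trace. In the same-degree setting, all paths are core paths.

A non-core path $p\in\mathcal P_k$ has *rank* $r(p)=\lambda_k$ if it is tight, and $r(p)=\lambda_k+1$ otherwise. Then $1\le r(p)\le b$ and $d_k\le s_{r(p)-1}$. Moreover, $p$ has an arc $a(p)$ of degree at least $r(p)$ such that, for every core path $p'\in\mathcal P_k$,
$$a(p)\notin p',\quad\text{and all arcs of }p'\setminus p\text{ have degree less than }r(p).\tag{A.1}$$

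**The reference flow.** Let $y$ minimize $C^\circ(y)=\sum_a\eta_ay_a^{\beta_a+1}$ among the flows that use only core paths. An arc $a$ is used in $y$ only by pairs of level at least $\beta_a$. Hence $y_a\lesssim s_{\beta_a}$, and $y_a=0$ if $\beta_a>\lambda$. Put
$$\mu_a=\eta_ay_a^{\beta_a}\lesssim\ell_{\beta_a},\qquad m_a=(\beta_a+1)\mu_a,\qquad \pi_p=\sum_{a\in p}m_a-\min_{p'\in\mathcal P_k\text{ core}}\sum_{a\in p'}m_a\quad(p\in\mathcal P_k),$$
where $0^0=1$. Then $\pi_p\ge0$ for core paths. The optimality of $y$ gives $\pi_p=0$ whenever $y_p>0$. For non-core paths, (A.1) gives
$$\pi_p\ge m_{a(p)}-K\ell_{r(p)-1}.\tag{A.2}$$

For an arbitrary flow $f$, put $h=f-y$ and $\Lambda=1+C(f)/M$, and define
$$\Delta=\sum_{a:\beta_a\ge1}h_a^2(f_a+y_a)^{\beta_a-1},\qquad \Pi=\sum_pf_p\pi_p^+,\qquad B=\sum_{p\text{ non-core}}f_p(\Lambda M)^{1-1/r(p)}.$$
The *gap* of $f$ is $Q=\Pi+\Delta$. Note that $f_a^{\beta_a+1}\lesssim\Lambda M$, that $|h_a|^{\beta_a+1}\le\Delta$ if $\beta_a\ge1$, and that $\sum_pf_p\pi_p^-\lesssim B$ by (A.2).

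**Elementary vectors.** The vector $h$ lies in the subspace
$$W=\Big\{z\in\mathbb R^{\mathcal P\cup A}:\ \sum_{p\in\mathcal P_k}z_p=0\ \text{ for all }k,\quad z_a=\sum_{p\ni a}z_p\ \text{ for all }a\Big\}.$$
A non-zero vector of $W$ is *elementary* if its support is inclusion-minimal. There are finitely many such vectors up to scaling. Hence every non-zero coordinate of an elementary vector $z$ has absolute value $\asymp\|z\|$, where $\|\cdot\|$ is the maximum norm.

By Rockafellar's theorem [13] (see also [6]), $h$ is a sum of at most $\dim W\le|\mathcal P|$ elementary vectors whose non-zero coordinates have the same signs as those of $h$. We call them the *summands* of $h$. For a summand $z$, let $\deg z$ be the largest $\beta_a$ with $z_a\ne0$, or $0$ if there is no such arc. Since $|z_a|\le|h_a|$,
$$\|z\|^{q+1}\lesssim1+\Delta\qquad\text{whenever }1\le q\le\deg z.\tag{A.3}$$
We write $\langle\tau(f),z\rangle=\sum_a\tau_a(f_a)z_a=\sum_p\tau_p(f)z_p$ for $z\in W$.

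**Lemma A.1.** *For every flow $f$ and every $\varepsilon\in(0,1)$:*

*a) $B\le\varepsilon Q+K_\varepsilon\Lambda F$;*

*b) $C(f)-C^*_{nat}\lesssim Q+\Lambda F$;*

*c) $Q\le K\langle\tau(f),h\rangle+K\Lambda F$.*

*Proof.* a) Fix a non-core path $p$. Let $r=r(p)$, $a=a(p)$ and $L=(\Lambda M)^{1-1/r}$. Then $L\ge\ell_{r-1}\ge1$ and $L^{1+1/r}=(\Lambda M)^{1-1/r^2}\le\Lambda F$.

If $\pi_p\ge L/\varepsilon$, then $f_pL\le\varepsilon\Pi$. Otherwise (A.2) and $\beta_a\ge r$ give $y_a\le K_\varepsilon L^{1/r}$. Since $f_p\le y_a+|h_a|$ and $|h_a|^{r+1}\le1+\Delta$, Young's inequality yields $f_pL\le\varepsilon\Delta+K_\varepsilon\Lambda F$. Now sum over $p$ and rescale $\varepsilon$.

b) We first bound the effect of the lower-order coefficients:
$$Z:=\sum_{a:\beta_a\ge1}|h_a|(1+f_a+y_a)^{\beta_a-1}\le\varepsilon\Delta+K_\varepsilon F.\tag{A.4}$$
Indeed, a term with $|h_a|\ge1/\varepsilon$ is at most $2^\beta\varepsilon$ times the corresponding term of $\Delta$. Any other term is at most $K_\varepsilon(1+y_a)^{\beta_a-1}\le K_\varepsilon M^{(b-1)/(b+1)}$. Rescaling $\varepsilon$ gives (A.4).

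Next, we have
$$C(f)-C(y)=C^\circ(f)-C^\circ(y)+O(Z),\qquad C^\circ(f)-C^\circ(y)-\sum_am_ah_a\asymp\Delta,$$
$$\sum_am_ah_a=\sum_p\pi_pf_p\in[\Pi-KB,\ \Pi].$$
With a) and (A.4) for a small $\varepsilon$, these relations give
$$-K\Lambda F\le C(f)-C(y)\le K(Q+F).$$
Apply the left inequality to an optimal flow, for which $\Lambda\lesssim1$. This gives $C(y)\le C^*_{nat}+KF$, and b) follows.

c) For $\beta_a\ge1$, we have $(f_a^{\beta_a}-y_a^{\beta_a})h_a\gtrsim h_a^2(f_a+y_a)^{\beta_a-1}$. Hence
$$\langle\tau(f),h\rangle\ge\sum_a\mu_ah_a+c\Delta-KZ.\tag{A.5}$$
For a summand $z$ with $\deg z=r$,
$$(r+1)\sum_a\mu_az_a=\sum_p\pi_pz_p+\sum_{a:\beta_a<r}(r-\beta_a)\mu_az_a.\tag{A.6}$$
The last sum vanishes if $r=0$, and also in the same-degree setting. Otherwise put $q=\min\{r,\lambda+1\}\le b$. Only arcs of degree less than $q$ contribute to that sum, so it is $O(\|z\|\ell_{q-1})$. As $\ell_{q-1}^{1+1/q}=M^{1-1/q^2}\le F$, Young's inequality and (A.3) bound its absolute value by $\varepsilon\Delta+K_\varepsilon F$.

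If $\pi_p\ne0$, then $y_p=0$. So the $p$-coordinates of the summands are non-negative and add up to $f_p$. Dividing (A.6) by $r+1$ and adding over the summands therefore gives
$$\sum_a\mu_ah_a\ge\frac{\Pi}{\beta+1}-KB-\varepsilon|\mathcal P|\Delta-K_\varepsilon F.$$
Insert this into (A.5), and use a) and (A.4) with a small $\varepsilon$. $\square$

### A.3 Proof of Theorem 3.2 and Theorem 3.1a–b

Let $f$ be atomic, and let agent $i$ of pair $k$ use path $p$. Define
$$e_i=\max_{p'\in\mathcal P_k\text{ core}}\ \sum_{a\in p'\setminus p}\big(\tau_a(f_a+w_i)-\tau_a(f_a)\big).$$
After a move to a core path $p'$, the agent pays at most $\tau_{p'}(f)+e_i$ per unit.

**Lemma A.2.** *Let $q=\lambda_k$.*

*a) If $k$ is contested, then $e_i\lesssim\Lambda u_i\ell_q$.*

*b) If $k$ is not contested and $p$ is a core path, then $d_ke_i\lesssim\Lambda F$.*

*c) If $p$ is not a core path, then $e_i\lesssim(\Lambda M)^{1-1/r(p)}$.*

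*Proof.* Suppose that all arcs of $p'\setminus p$ have degree at most $j$, where $j\le q$. If $j=0$, the sum defining $e_i$ vanishes. Otherwise, each arc $a\in p'\setminus p$ with $\beta_a\ge1$ satisfies $1+f_a+w_i\lesssim(\Lambda M)^{1/(\beta_a+1)}$. By the mean value theorem, the sum is then
$$\lesssim w_i(\Lambda M)^{(j-1)/(j+1)}\le\Lambda w_iM/s_j^2.\tag{A.7}$$

For a), take $j=q$.

For b), the case $q=0$ is trivial. If $q\ge1$, then $p$ and $p'$ have the same trace, so we can take $j=q-1$. This gives
$$d_ke_i\lesssim\Lambda M(s_q/s_{q-1})^2=\Lambda M^{1-2/(q(q+1))}\le\Lambda F.$$

For c), take $j=r(p)-1$ by (A.1), and use $w_i\le M^{1/r(p)}$ in the first expression of (A.7). $\square$

**Coarse correlated equilibria.** Let $X$ be the random flow of a CCE, and evaluate $h,\Lambda,Q,B$ and $e_i$ at $X$. For each agent $i$ of pair $k$ and each core path $p'\in\mathcal P_k$,
$$\mathbb E\tau_{p_i}(X)\le\mathbb E[\tau_{p'}(X)+e_i].$$
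Multiply by $w_iy_{p'}/d_k$ and sum over $p'$ and $i$. For contested pairs, $w_iu_i\ell_{\lambda_k}=Mu_i^2$. Lemma A.2 thus gives
$$\mathbb E\langle\tau(X),h\rangle\le\mathbb E\sum_iw_ie_i\lesssim\mathbb E[\Lambda(MH+F)+B].$$
By Lemma 2.1, $\mathbb E\Lambda\lesssim1$. Parts c) and a) of Lemma A.1 now give $\mathbb EQ\lesssim MH+F$, and part b) gives
$$\mathbb EC(X)-C^*_{nat}\lesssim MH+F.$$
Dividing by $C^*_{at}\asymp M$ proves Theorem 3.2b. In the same-degree setting, $F/M\asymp T^{-2}$ and $H\lesssim d_{\max}/T$, which proves Theorem 3.1b.

**Atomic equilibria.** Let $f$ be an atomic NE, so that $\Lambda\lesssim1$, and let $z$ be a summand of $h$. If $z_p>0$, then $z_p\le f_p$, and some agent $i(p)$ uses $p$. If $z_{p'}<0$, then $y_{p'}>0$, so $p'$ is a core path. For such $p$ and $p'$ in the same pair, $\tau_p(f)\le\tau_{p'}(f)+e_{i(p)}$. Since $z$ sums to zero on each $\mathcal P_k$,
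$$\langle\tau(f),z\rangle\le\sum_{p:z_p>0}z_pe_{i(p)}.$$
By Lemma A.2b–c, the uncontested pairs contribute $O(F+B)$ to this sum.

Suppose that some contested pair has a path with $z_p>0$, and let $q\le\sigma$ be the highest level of such a pair. Then $\|z\|\lesssim z_p\le s_q$, and Lemma A.2a gives
$$\langle\tau(f),z\rangle\lesssim F+B+\|z\|u\ell_q.\tag{A.8}$$

*Case 1: $\deg z\ge q$.* We have $(u\ell_q)^{1+1/q}=u^{1+1/q}M\le u^{1+1/\sigma}M$. By (A.3) and Young's inequality, the last term of (A.8) is at most $\varepsilon\Delta+K_\varepsilon(F+u^{1+1/\sigma}M)$.

*Case 2: $\deg z<q$.* The last term of (A.8) is $O(uM)$. On the other hand, only arcs of degree less than $q$ contribute to $\langle\tau(f),z\rangle$. Their unit costs are $O(\min\{\ell_{q-1},T^{q-1}\})$, and $\|z\|\lesssim\min\{s_q,T\}$. Hence
$$\langle\tau(f),z\rangle\lesssim\min\{M^{1-1/(q(q+1))},T^q\}\le M\Psi.$$
Together, the two estimates give $\langle\tau(f),z\rangle\lesssim F+B+M\min\{u,\Psi\}$. In the same-degree setting, Case 2 means that $z_a=0$ for all $a$, so $\langle\tau(f),z\rangle=0$.

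Add over the summands and apply Lemma A.1 with a small $\varepsilon$. This yields
$$C(f)-C^*_{nat}\lesssim F+M\min\{u,\Psi\}+Mu^{1+1/\sigma},$$
which proves Theorem 3.2a. In the same-degree setting, the middle term is absent and $u\asymp d_{\max}/T$, which proves Theorem 3.1a. $\square$

### A.4 Proof of Theorem 3.1c

Let $g=\mathbb EX$ and $V=\sum_iw_i^2\le Td_{\max}$. By independence, $\operatorname{Var}X_a\le V$. On $[0,T]$, the functions $\tau_a'$, $\chi_a''$ and $\chi_a'-(\beta+1)\tau_a$ are all $O(T^{\beta-1})$.

The expected unit cost of agent $i$ for choosing path $p$ is therefore $\tau_p(g)+O(T^{\beta-1}\sqrt V)$. This expected cost is constant on the support of the agent's strategy. So $\gamma_p=\sum_{a\in p}\chi_a'(g_a)$ varies on that support by $O(T^{\beta-1}(1+\sqrt V))$. Taylor's formula gives
$$C(X)=C(g)+S+O\Big(T^{\beta-1}\sum_a(X_a-g_a)^2\Big),\qquad S=\sum_iw_i(\gamma_{p_i}-\mathbb E\gamma_{p_i}).$$
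Taking expectations shows that $C(g)\le\mathbb EC(X)+KT^{\beta-1}V$.

Hoeffding's inequality [9] states that a sum of independent variables with ranges of lengths $c_i$ exceeds its mean by more than $(t'\sum_ic_i^2/2)^{1/2}$ with probability at most $e^{-t'}$. Apply it to $S$ and to each $\pm X_a$, with $t'=t+\ln(2|A|+1)$. With probability at least $1-e^{-t}$, we get $(X_a-g_a)^2\lesssim tV$ for all $a$, and
$$S\lesssim T^{\beta-1}(1+\sqrt V)\sqrt{tV}\lesssim T^{\beta-1}(1+tV).$$
On this event, $C(X)\le\mathbb EC(X)+KT^{\beta-1}(1+tV)$. Divide by $C^*_{at}\asymp T^{\beta+1}$ and use Theorem 3.1b. $\square$

### A.5 Proof of Theorem 3.3

Consider a game with total demand at least $T$ and $d_{\max}\le D$. Lemma 2.1 gives $M^{-1/b^2}\lesssim\varphi$. If some pair is contested, it also gives $\Psi\lesssim\psi$ and $H\lesssim u\lesssim\delta$. So all upper bounds follow from Theorem 3.2.

For the lower bounds, fix a contested pair $k$ of level $\sigma$ and a pair $k_0$ of level $\alpha$, with $k_0=k$ if $\alpha=\sigma$. Give them the demands
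$$d_k=d:=2T^\theta,\qquad d_{k_0}=2T,$$
and give no demand to the other pairs. Then $M\asymp d^{\sigma+1}$. Below, $T$ is large, and $o(\cdot)$ refers to $T\to\infty$, uniformly over the games considered.

**Lemma A.3.** *There is a constant $n_0$ with the following property. Let $X$ be a Wardrop flow, or the random flow of a mixed NE in which the agents of $k$ have demands at most $d/n_0$ and all other agents have demands at most $1$. Then there are tight paths $p,p'\in\mathcal P_k$ with $\mathbb EX_p,\mathbb EX_{p'}\gtrsim d$ such that both $p\setminus p'$ and $p'\setminus p$ contain an arc of degree $\sigma$.*

*Proof.* If $\mathbb EX_p>0$ and $p''$ belongs to the same pair as $p$, the equilibrium condition implies
$$\sum_{a\in p\setminus p''}\mathbb E\tau_a(X_a)\le\sum_{a\in p''\setminus p}\mathbb E\tau_a(X_a+w).\tag{A.9}$$
Here $w=d/n_0$ for pair $k$, and $w=1$ for a pair $k_0\ne k$. Lemma 2.1 and Jensen's inequality give three facts.

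1. If $\beta_a<\sigma$, then $\mathbb E\tau_a(X_a+d)\lesssim\ell_{\sigma-1}=o(d^\sigma)$.
2. If $\beta_a>\sigma$, then $\mathbb EX_a\lesssim s_{\sigma+1}=o(d)$. So non-tight paths of $k$ have expected flow $o(d)$.
3. If $k_0\ne k$ uses an arc $a$ of degree $\sigma$ with positive probability, then $\mathbb EX_a^\sigma=o(d^\sigma)$. This follows from fact 1 and (A.9), with $p''$ a tight path of $k_0$.

Choose $p\in\mathcal P_k$ with $\mathbb EX_p\ge d/|\mathcal P|$. It is tight by fact 2. Let $S$ be its trace. Since $k$ is contested, some tight path $p''$ misses an arc of $S$. The left side of (A.9) is then $\gtrsim d^\sigma$.

Let $\zeta d$ be the expected flow of $k$ on paths whose set of arcs of degree $\sigma$ differs from $S$. For an arc $a\notin S$ of degree $\sigma$, either fact 3 applies, or $X_a\le d$ and $\mathbb EX_a\le\zeta d$. So the right side of (A.9) is $\lesssim(\zeta+1/n_0+o(1))d^\sigma$. For large $n_0$ and $T$, this forces $\zeta\gtrsim1$.

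By fact 2, some tight path $p'$ with a trace other than $S$ therefore has $\mathbb EX_{p'}\gtrsim d$. One of the two differences $p\setminus p'$ and $p'\setminus p$ contains an arc of degree $\sigma$. So does the other, since otherwise (A.9) and fact 1 would give $d^\sigma\lesssim o(d^\sigma)$. $\square$

For these two paths and any flow $f$ with $f_p+f_{p'}\gtrsim d$,
$$\frac{\mathrm d^2}{\mathrm dt^2}\,C\big(f+t(\mathbf 1_p-\mathbf 1_{p'})\big)\gtrsim d^{\sigma-1}\qquad(-f_p\le t\le f_{p'}).\tag{A.10}$$
Indeed, the left side is the sum of $\chi_a''$, evaluated at the current loads, over the symmetric difference of $p$ and $p'$. Some arc of degree $\sigma$ in this set has load $\gtrsim d$. The other terms are at least $-K$, and they are non-negative if $\sigma=1$.

**The lower bound for mixed equilibria.** Let $n=\max\{n_1,\lceil d/D\rceil\}$ for a large constant $n_1\ge n_0$, so that $1/n\asymp\delta$. Give pair $k$ exactly $n$ agents of demand $w=d/n$. If $k_0\ne k$, split its demand into agents of demand at most $\min\{1,D\}$.

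By Nash's theorem on symmetric equilibria [12, Theorem 2], there is a mixed NE in which all agents of $k$ use the same distribution. By Lemma A.3, it gives both $p$ and $p'$ probability at least $c$, where $c$ does not depend on $n_1$. Let $N\le n$ be the number of agents on $p$ or $p'$. Then $\mathbb EN\ge2cn$, and so $\mathbb P[N\ge cn]\ge c$.

Condition on the set of these $N$ agents and on all other choices, and suppose $N\ge cn$. The number $J$ of agents on $p$ is binomial with variance at least $c^3n$. The total cost is a function $\gamma(J)$, and $\gamma\ge C^*_{at}$ on $\{0,\dots,N\}$. By (A.10), the second differences of $\gamma$ are at least $2\kappa$, where $\kappa\asymp w^2d^{\sigma-1}$. If $j^*$ minimizes $\gamma$, then
$$\gamma(j)-C^*_{at}\ge\kappa|j-j^*|(|j-j^*|-1)\ge\tfrac\kappa2\big((j-j^*)^2-1\big).$$
For $n_1\ge2/c^3$, the conditional expectation of $C(X)-C^*_{at}$ is thus $\gtrsim\kappa n$. Since $C(X)\ge C^*_{at}$ always holds,
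$$\mathbb EC(X)-C^*_{at}\gtrsim\kappa n\asymp d^{\sigma+1}/n\asymp M\delta.$$

**The lower bound for atomic equilibria.** Weighted games need not have atomic NE, so we construct one by deleting demand.

**Lemma A.4.** *Let $f$ be a Wardrop flow, and let $0\le f'\le f$ with $\sum_p(f_p-f'_p)\le v$. Any partition of the path flows of $f'$ into agents of demand at least $v$ is an atomic NE of the resulting game.*

*Proof.* We have $f'_a\le f_a\le f'_a+v$ for all $a$. So for an agent $i$ on path $p$ and any alternative $p'$,
$$\sum_{a\in p\setminus p'}\tau_a(f'_a)\le\sum_{a\in p\setminus p'}\tau_a(f_a)\le\sum_{a\in p'\setminus p}\tau_a(f_a)\le\sum_{a\in p'\setminus p}\tau_a(f'_a+w_i).\qquad\square$$

Take a Wardrop flow $f$ and the paths $p,p'$ of Lemma A.3. Put
$$v_0=\min\{D/2,\,f_p/4,\,f_{p'}/4\}\asymp d\delta,\qquad \varepsilon=1/(|\mathcal P|+2).$$
By the pigeonhole principle, there is a $v\in\{v_0,\varepsilon v_0,\dots,\varepsilon^{|\mathcal P|}v_0\}$ such that no path flow of $f$ lies in $(\varepsilon v,v)$. Let $\xi=\varepsilon v\asymp d\delta$.

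Obtain $g$ from $f$ by deleting all path flows that are at most $\xi$, and by removing $\xi$ from each of $p$ and $p'$. Let $g^\pm=g\pm\xi(\mathbf 1_p-\mathbf 1_{p'})$. Then $0\le g^\pm\le f$, the total amount removed from $f$ is at most $v$, and all non-zero path flows of $g^\pm$ are at least $v$.

By (A.10), $C(g^+)+C(g^-)-2C(g)\gtrsim\xi^2d^{\sigma-1}$. After exchanging $p$ and $p'$ if necessary,
$$C(g^+)-C(g)\gtrsim\xi^2d^{\sigma-1}\asymp M\delta^2.$$

Any amount of at least $v$ can be cut into pieces of size in $[v,2v]$. Since $g^+_p,g^+_{p'}\ge3v$, we can cut $g^+$ into such agents so that one agent on $p$ has demand $v+\xi$ and one agent on $p'$ has demand $v$. The resulting game has $d_{\max}\le D$ and total demand at least $2T-v\ge T$.

By Lemma A.4, $g^+$ is an atomic NE of this game. Exchanging the paths of the two special agents gives $g$, so $C^*_{at}\le C(g)$. Lemma 2.1 gives $C^*_{at}\lesssim M$. Hence $R_{at}(T,D)\gtrsim\delta^2$. $\square$

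### A.6 Proof of Theorem 3.4

The upper bounds follow from Theorems 3.1 and 3.3. Moreover, $R_{mix}\ge R_{at}$, and $R_{mix}\gtrsim\delta$ by Theorem 3.3. It therefore suffices to bound $R_{at}$ from below by each of its terms separately. Put $d=T^\theta$, $n=\lceil d/D\rceil$ and $w=d/n$, so that $w\le D$ and $1/n\asymp\delta$.

a) Take the disjoint union of the networks in Example 3.1, with $q=\beta$, and Example 3.3a. Loading one of them at a time gives the terms $\delta^{1+1/\beta}$ and $T^{-2}$.

b) Take the disjoint union of the following networks:

- a single arc of cost $x^\alpha$;
- Example 3.1 with $q=\sigma$;
- if $\alpha<b$, Example 3.3b;
- if $\sigma=b$, Example 3.2 with $q=b$, including its two additional pairs only if $\alpha<b$.

This network has the parameters $\alpha,\sigma,b$. Put demand $T$ on the single arc, in agents of demand at most $D$. This costs $M_0:=T^{\alpha+1}=d^{\sigma+1}$. For each term, we load one further component, at total cost $O(M_0)$.

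*The term $\delta^{1+1/\sigma}$.* Example 3.1 gives a loss $\gtrsim M_0\delta^{1+1/\sigma}$.

*The term $\varphi$.* If $\alpha<b$, Example 3.3b with $x_1^b=M_0$ gives a loss $\gtrsim M_0\varphi$. If $\alpha=b$, then $\varphi\le T^{-1}=\min\{\delta,\psi\}$, so the next term covers it.

*The term $\min\{\delta,\psi\}$.* If $\sigma<b$, then $\alpha<b$ and $\psi\le\varphi$, so the previous term covers it. Let $\sigma=b$. Since $d,D\ge1$, we have $w\ge1/2$. If $\alpha=b$ or $b=1$, use Example 3.2 with $\bar d=d$. The loss is at least $d^b=M_0\psi$. Otherwise use
$$\bar d=\min\{(2w)^{1/(b-1)}d,\ M_0^{1/b}\}\ge d.$$
The equilibrium condition of Example 3.2 holds, the total cost is $O(M_0)$, and the loss is at least
$$d\,\bar d^{\,b-1}=M_0\min\{2/n,\psi\}\gtrsim M_0\min\{\delta,\psi\}.\qquad\square$$
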